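\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BK}{\mathbb{K}}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\BV}{\mathbb{V}}
\newcommand{\BGG}{\mathcal{O}}
\newcommand{\CW}{\mathscr{W}}
\newcommand{\CM}{\mathscr{M}}
\newcommand{\CN}{\mathscr{N}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\Be}{\mathbf{e}}
\newcommand{\Bf}{\mathbf{f}}
\newcommand{\Bg}{\mathbf{g}}
\newcommand{\Bh}{\mathbf{h}}
\newcommand{\BP}{\mathbf{P}}
\newcommand{\BQ}{\mathbf{Q}}
\newcommand{\BR}{\mathbf{R}}
\newcommand{\BS}{\mathbf{S}}
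\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\y}{\mathsf{y}}
\newcommand{\nqc}{\widetilde{\chi}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Res}{Res}
\allowdisplaybreaks

\begin{document}
\title[Asymptotic TQ relations]{Asymptotic TQ relations for quantum loop superalgebras of arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary quantum loop superalgebra, including the orthosymplectic and exceptional ones, we construct two families of non-split short exact sequences which lift the three-term Baxter TQ relations for asymptotic modules. The parameters need not be generic. We give necessary and sufficient conditions for the modules involved to be irreducible. For $\gl(M|N)$ this yields the exact set of parameters for which the TQ relation of H.~Zhang holds.
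\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
Let $U$ be a quantum loop superalgebra with set of Dynkin nodes $I$. We use the term in a wide sense (Definition \ref{def: U}). It covers the loop presentations attached to basic Lie superalgebras with any choice of simple roots, as well as twisted quantum affine algebras and quantum toroidal algebras. We prove three-term relations between infinite-dimensional representations of $U$, and we determine when they are relations between irreducible modules.

\medskip
\noindent {\bf 1. Baxter relations.} Baxter's equation $T(z)Q(z)=a(z)Q(zq^2)+d(z)Q(zq^{-2})$ reflects an identity in a Grothendieck ring. For a quantum affine algebra, identities of this kind hold for the prefundamental modules \cite{HJ} of a Borel subalgebra. They are due to Frenkel--Hernandez \cite{FH}, Hernandez--Leclerc \cite{HL} and Feigin--Jimbo--Miwa--Mukhin \cite{FJMM}, and those with three terms lead to the Bethe Ansatz equations. Analogous identities hold over shifted quantum affine algebras \cite{H2}. The related QQ-system was recently extended to symmetrizable Kac--Moody algebras by Hernandez--Negu\c{t} \cite{HN}.

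\medskip
\noindent {\bf 2. Asymptotic modules.} H.~Zhang showed that one can work over the full quantum group, with the asymptotic modules $\CW^{(i)}_{c,a}$ in place of the prefundamental modules. His main theorem \cite[Theorem 5.3]{Z1} concerns $\gl(M|N)$ with its standard simple roots, and consists of two identities
\[ [M^{(i)}_{c,a}]\,[\CW^{(i)}_{d,ad^2}]=[S_1]+[S_2],\qquad [\mathcal N^{(i)}_{c,a}]\,[\CW^{(i)}_{d,a}]=[S_3]+[S_4]. \]
The $S_k$ are products of asymptotic modules, up to one-dimensional factors. The first identity is the one used for the Bethe Ansatz equations. In it $M^{(i)}_{c,a}$ is irreducible, and it is proved under the hypothesis $c^2\notin q^{\BZ}$.

Three-term relations for asymptotic modules were later obtained for Yangians and untwisted quantum affine algebras of simple Lie algebras \cite{Z3}, and for elliptic quantum groups of type A \cite{Z2}. These proofs rest on the $q$-characters of Kirillov--Reshetikhin modules. The orthosymplectic and twisted cases are raised in the introduction of \cite{Z1}, and the toroidal case in that of \cite{Z3}. Irreducible modules and tensor products for general quantum loop algebras have since been studied by Negu\c{t} \cite{N1,N2}, and shuffle realizations in the orthosymplectic case by Negu\c{t}--Tsymbaliuk \cite{NT}. To our knowledge the asymptotic TQ relations had not been established in these cases.

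\medskip
\noindent {\bf 3. Main results.} We prove the following.
\begin{itemize}
\item[(i)] Both identities hold for every $U$, every node $i$ and all values of the parameters, with explicit highest $\ell$-weight $U$-modules $\CM,\CN$ as first factors. Each identity is realized by a non-split short exact sequence of $U$-modules; see Theorem \ref{thm: main}.
\item[(ii)] There are necessary and sufficient conditions for $\CM$ and $\CN$ to be irreducible, and for the middle terms of the sequences to have length two. They are read off from the $q$-characters of negative prefundamental modules; see Theorem \ref{thm: irr}.
\item[(iii)] For $\gl(M|N)$ we list all the $c$ for which the first identity holds with the irreducible module $M^{(i)}_{c,a}$; see Theorem \ref{thm: range}.
\end{itemize}
For example, if $M\ge3$ and $i<M$, the first identity holds if and only if $c^2\notin q^{-2i-2+2\BN}$. For $\gl(2|1)$ and $i=1$ it fails exactly when $c^2\in\{1,q^{-4}\}$.

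\medskip
\noindent {\bf 4. Proofs.} We use neither Kirillov--Reshetikhin modules nor a Weyl group. The main tool is Theorem \ref{thm: sum}, on the fusion product of an irreducible module with a product of negative prefundamental modules. It gives a Jantzen sum formula, and an irreducibility criterion in terms of a single operator. The sum formula defines derivations of the ring of $q$-characters, and these force the second identity.

Several ingredients come from earlier work. The fusion product via the deformed Drinfeld coproduct is due to Hernandez \cite{H1}. The twist by a polynomial and the two-dimensional module of Section \ref{sec: two} are known in the non-graded case \cite{FJMM,H2,Z3}. The first step of Lemma \ref{lem: lattice} adapts the cyclicity argument of Hernandez--Zhang \cite{HZ}, and our operators $T_{\Bh}$ are analogs of entries of their polynomial R-matrices. For shifted Yangians, irreducibility criteria for products with prefundamental modules are given in \cite{HZ,KLLPW}. Jantzen filtrations of tensor products appear in \cite{FuH,N3}. The shape of our criterion for $\CM$ was suggested by Cao's $F$-invariant \cite{Cao}; see also \cite{CFM}.

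\medskip
\noindent {\bf 5. Perspectives.} Outside $\gl(M|N)$ with its standard simple roots, we do not convert the criterion (ii) into an explicit list of parameters. We also do not construct transfer matrices, so passing from (i) to Bethe Ansatz equations in the new types remains to be done.

\medskip

Section \ref{sec: basics} introduces the algebras and category $\BGG$. Section \ref{sec: fusion} treats fusion products, and Section \ref{sec: two} applies them to shifted modules. Results (i) and (ii) are proved in Section \ref{sec: main}, and (iii) in Section \ref{sec: gl}.

\section{Basics on quantum loop superalgebras}\label{sec: basics}
Write $\BN:=\BZ_{\ge0}$. A rational function $f(u)$ is \emph{balanced} if it is regular at $0$ and $\infty$ and $f(0)f(\infty)=1$. Fix a finite set $I$, positive integers $m_i$, and non-zero rational functions $g_{ij}(u,v)$ for $i,j\in I$, such that $g_{ij}(u,1)$ is balanced and
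\begin{equation}\label{equ: g}
g_{ij}(u,v)\,g_{ji}(v,u)=1,\qquad g_{ij}(t^{m_i}u,t^{m_j}v)=g_{ij}(u,v)\quad\text{for all } t\in\BC^\times.
\end{equation}
Thus $g_{ij}$ is a function of one monomial in $u$ and $v^{-1}$, and $g_{ii}(a,a)=\pm1$ does not depend on $a$. Define the parity $|i|$ by $g_{ii}(a,a)=-(-1)^{|i|}$.

\subsection{The algebras}
A \emph{point} is a pair $\fp=(i,a)\in I\times\BC^\times$, and $i$ is its colour. A \emph{configuration} $\pi$ is a finite multiset of points, written additively. We denote by $\pi(\fp)$ the multiplicity of $\fp$ in $\pi$, and by $|\pi|\in\BN^I=\sum_i\BN\alpha_i$ the degree, which counts the points of each colour. The height of a degree is the sum of its coordinates.

An \emph{$\ell$-weight} is an $I$-tuple $\Bf=(\Bf_i(u))$ of non-zero rational functions. It is \emph{polynomial}, resp.\ \emph{balanced}, if all its components are Laurent polynomials, resp.\ balanced. Its zeros and poles are understood as points, so $u=0,\infty$ are excluded. Put
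\[ \langle\Bf,\pi\rangle:=\sum_{(i,a)\in\pi}\mathrm{ord}_{u=a}\,\Bf_i(u). \]
Let $\Psi_{i,a}$, resp.\ $c^{\varpi_i}$, have $i$-th component $1-a/u$, resp.\ $c\in\BC^\times$, and all other components $1$. Set $A_{i,a}:=(g_{ji}(u,a))_{j\in I}$ and $A^{\pi}:=\prod_{\fp\in\pi}A_{\fp}$. Then $\langle\Psi_\fp,\pi\rangle=\pi(\fp)$, and \eqref{equ: g} gives
\begin{equation}\label{equ: skew}
\langle A^\sigma,\pi\rangle=-\langle A^\pi,\sigma\rangle.
\end{equation}

Let $\widetilde U$ be the superalgebra with the following generators: elements $x_i^\pm[h]$ of parity $|i|$, linear in $h\in\BC[u^{\pm1}]$; and the coefficients of series $\phi_i^\pm(u)\in\widetilde U[[u^{\mp1}]]$. These coefficients are even and commute, $\phi_i^+(\infty)\phi_i^-(0)=1$, and
\begin{align}
\phi_i^\eta(u)\,x_j^\pm[k]&=x_j^\pm[g_{ij}(u,\cdot)^{\pm1}k]\,\phi_i^\eta(u)\qquad(\eta=\pm),\label{rel: phi}\\
[x_i^+[h],x_j^-[k]]&=\delta_{ij}\,\mathrm{CT}\big(hk\,(\phi_i^+-\phi_i^-)\big).\label{rel: x}
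\end{align}
Here $g_{ij}$ is expanded in $u$ in the same way as $\phi_i^\eta$, the bracket is the supercommutator, and $\mathrm{CT}$ is the constant term.

\begin{defi}\label{def: U}
A \emph{quantum loop superalgebra} is a quotient $U$ of $\widetilde U$ by relations which are homogeneous for the root grading, each involving only the $x^+$ or only the $x^-$. We require that the irreducible highest $\ell$-weight $\widetilde U$-modules of balanced highest $\ell$-weight all factor through $U$.
\end{defi}
The requirement holds whenever $U$ has a triangular decomposition with the same Cartan part as $\widetilde U$. The extra relations are then the quadratic and Serre relations, whose form we never use. For any $g_{ij}$ one may also define $U$ by imposing all such homogeneous relations that hold in these irreducible modules.

\begin{example}\label{ex: g}
Let $q\in\BC^\times$ not be a root of unity. For a basic Lie superalgebra or a symmetrizable Kac--Moody algebra with simple roots $\alpha_i$, take $m_i=1$ and
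\begin{equation}\label{equ: standard g}
g_{ij}(u,v)=\frac{q_{ij}u-v}{u-q_{ij}v},\qquad q_{ij}:=q^{(\alpha_i,\alpha_j)}.
\end{equation}
There is one exception. At an odd non-isotropic node, $g_{ii}$ is a product of two such factors, with parameters of the form $p^2$ and $p^{-1}$. See \cite{Y,NT} for types $A,B,C,D$. For a twisted quantum affine algebra, the currents at node $i$ are series in a power $z^{m_i}$ of the spectral parameter, and one takes $u=z^{-m_i}$.
\end{example}

\subsection{Category $\BGG$}
It is convenient to treat all shifts of $\widetilde U$ at once, and to enlarge the Cartan part.

\begin{defi}
A \emph{module}, or object of $\BGG$, is a vector space $V=\bigoplus_{\beta\in\BN^I}V_\beta$ with finite-dimensional pieces. It carries operators $x_i^\pm[h]$ of degree $\mp\alpha_i$ and $H_i[h]$ of degree $0$, linear in $h$, and invertible rational functions $\phi_i(u)\in\mathrm{End}(V_\beta)(u)$. We require:
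\begin{itemize}
\item the $H_i[h]$ and the values of the $\phi_j$ all commute;
\item \eqref{rel: phi} and \eqref{rel: x} hold for the Laurent expansions $\phi_i^+$ at $\infty$ and $\phi_i^-$ at $0$;
\item $[H_i[h],x_j^\pm[k]]=\mp\delta_{ij}x_j^\pm[hk]$;
\item $V_\beta=\bigoplus_{|\pi|=\beta}V_\pi$, where $V_\pi$ is the joint generalized eigenspace on which $H_i[h]$ has eigenvalue $\sum_{(i,a)\in\pi}h(a)$.
\end{itemize}
The $\pi$ with $V_\pi\neq0$ are the \emph{configurations of $V$}, and the points occurring in them form $\supp V$.
\end{defi}
The parity of $V_\beta$ is $\sum_i\beta_i|i|$. We call $V$ a \emph{$U$-module} if the $x_i^\pm[h]$ and $\phi_i^\pm$ define a representation of $U$. Adding constants to the $H_i[h]$ produces a module $V\langle\gamma\rangle$ with $V\langle\gamma\rangle_{\gamma+\pi}=V_\pi$.

By the third condition, $x_j^\pm[k]$ is on $V_\pi$ a finite sum of components. The component at $\fp=(j,a)$ maps $V_\pi$ to $V_{\pi\mp\fp}$, and depends only on a finite jet of $k$ at $a$. So we may take for $k$ any rational function regular on $\supp V$, with coefficients in an extension field. The right-hand side of \eqref{rel: x} equals $\delta_{ij}\sum_a\Res_{u=a}hk\phi_i\,du/u$. The sum may be taken over $\supp V$, which by \eqref{rel: x} contains the poles of $\phi$.

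Let $\mathbb M(\Bf)$ be the Verma module. It is the free algebra on the $x_i^-[u^n]$, with $\omega:=1$, and the other operators are determined by the relations and by $x_i^+[h]\omega=H_i[h]\omega=0$, $\phi_i\omega=\Bf_i\omega$. It has a symmetric \emph{contravariant form}, for which $(\omega,\omega)=1$, $x_i^+[h]$ is adjoint to $x_i^-[h]$, and $H_i,\phi_i^\pm$ are self-adjoint. The radical of this form is the maximal proper graded submodule. Let $L(\Bf)$ be the quotient by the radical. A quotient of $\mathbb M(\Bf)$ with finite-dimensional pieces is a module \emph{of highest $\ell$-weight} $\Bf$.

The next lemma is known in the non-graded case; see \cite{N1}.

\begin{lem}\label{lem: basic}
\begin{itemize}
\item[(1)] A module $V$ of highest $\ell$-weight $\Bf$ is in $\BGG$. Every colour-symmetric rational function regular at $\pi$ acts on $V_\pi$. The only eigenvalue of $\phi$ on $V_\pi$ is $\Bf A^{-\pi}$.
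\item[(2)] $L(\Bf)$ is in $\BGG$. Its support lies in any set $\Sigma$ which contains the poles of $\Bf$ and the zeros of $A_\fp$ for all $\fp\in\Sigma$.
\end{itemize}
\end{lem}
\begin{proof}
(1) The space $\mathbb M(\Bf)_\beta$ is a sum of copies of $\BC[u_1^{\pm1},\dots,u_n^{\pm1}]$, one for each word $(i_1,\dots,i_n)$ of degree $\beta$. The operator $H_i[h]$ is multiplication by $\sum_{i_l=i}h(u_l)$. These power sums generate the ring of colour-symmetric Laurent polynomials. Hence $V_\beta$ is a finite-dimensional module over this ring, and the $V_\pi$ are its localizations. The series $\phi_j^\pm(u)$ act as the expansions of the symmetric function $\Bf_j(u)\prod_lg_{j,i_l}(u,u_l)^{-1}$.

(2) Assume that the pieces of height $\le n$ are finite-dimensional and supported in $\Sigma$. By the proof of (1), $\phi$ is rational on them with poles in $\Sigma$. For each $j$ choose a polynomial $p\neq0$, whose zeros $a$ satisfy $(j,a)\in\Sigma$, such that $x_j^-[pk]$ kills the pieces of height $n-1$ for all $k$, and $p\phi_j$ has no pole in height $n$. If $v$ has height $n$, then by \eqref{rel: x} all the $x_i^+[h]$ kill $x_j^-[pk]v$. So this vector is zero, which proves both claims in height $n+1$.
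\end{proof}

Let $V$ be of highest $\ell$-weight and let $\Bh$ have no pole on $\supp V$. Denote by $T_\Bh$ the action of the symmetric function $\prod_l\Bh_{i_l}(u_l)$. Its eigenvalue on $V_\pi$ is $\prod_{(i,a)\in\pi}\Bh_i(a)$. If $V$ is irreducible, then
\begin{equation}\label{equ: T}
T_\Bh\,x_j^-[k]=x_j^-[\Bh_jk]\,T_\Bh,\qquad x_j^+[k]\,T_\Bh=T_\Bh\,x_j^+[\Bh_jk],
\end{equation}
the second identity being the adjoint of the first.

The irreducible objects of $\BGG$ are the $L(\Bf)\langle\gamma\rangle$. Let $K_0(\BGG)$ be the group of formal sums of their classes, with finitely many terms for each $|\gamma|$. Let $\mathcal E$ be the ring of integral formal sums of monomials $\Bf\,\y^\pi$, with finitely many terms for each $|\pi|$. Here $\y^\pi=\prod_{\fp\in\pi}\y_\fp$, and the $\y_\fp$ are indeterminates. The \emph{$q$-character} is
\[ \chi_q(V):=\sum_{\pi,\Be}\dim V_{\pi,\Be}\cdot(\Be A^\pi)\,\y^\pi\in\mathcal E, \]
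where $V_{\pi,\Be}\subset V_\pi$ is the generalized eigenspace of $\phi$ with eigenvalue $\Be$. For $V$ of highest $\ell$-weight $\Bf$ we have $\chi_q(V)=\Bf\,\nqc(V)$, where $\nqc(V):=\sum_\pi\dim V_\pi\,\y^\pi$. The usual $q$-character is recovered by setting $\y_\fp=A_\fp^{-1}$.

By triangularity $\chi_q:K_0(\BGG)\to\mathcal E$ is bijective, and we use it to make $K_0(\BGG)$ a ring. For $\gl(M|N)$ the product corresponds to the tensor product, by \cite[Proposition 1.8]{Z1}. In general it is realized by the fusion product of Section \ref{sec: fusion}.

\subsection{Asymptotic modules}
Let $\BS$ be a polynomial $\ell$-weight. The \emph{twist} $V^\BS$ of a module $V$ is obtained by replacing $x_i^+[k]$ with $x_i^+[\BS_ik]$, and $\phi_i$ with $\BS_i\phi_i$. Twisting is exact, preserves $\nqc$, and sends highest $\ell$-weight modules to highest $\ell$-weight modules.

\begin{lem}\label{lem: twist}
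Let $V=L(\Bf)$. If $\langle\BS,\pi\rangle=0$, then $\dim L(\BS\Bf)_\pi=\dim V_\pi$. The module $V^\BS$ is irreducible if and only if no zero of $\BS$ lies in $\supp V$.
\end{lem}
\begin{proof}
By \eqref{equ: T} the contravariant form of $V^\BS$ is $(T_\BS v,v')$. On $V_\pi\ne0$ the operator $T_\BS$ is invertible exactly when $\langle\BS,\pi\rangle=0$.
\end{proof}

Call $L_\fp^-:=L(\Psi_\fp^{-1})$ a \emph{negative prefundamental module}, and put $\chi_\fp:=\nqc(L_\fp^-)$. Its piece of height one is spanned by one vector, of configuration $\fp$. For polynomial $\BS,\BQ$ set
\[ \CW(\BS,\BQ):=L(\BQ^{-1})^\BS,\qquad \CW^{(i)}_{c,a}:=\CW(c^{\varpi_i}\Psi_{i,ac^{-2}},\Psi_{i,a}). \]
The latter is the \emph{asymptotic module}. Its highest $\ell$-weight is balanced, and it is irreducible for all but countably many $c$.

\section{Fusion products and cyclicity}\label{sec: fusion}
Let $\BK:=\BC(t)$ and $\bar t:=t^{-1}$, and let $\BA\subset\BK$ be the local ring at $t=1$. For a function $h$ attached to node $i$, write $h^t(u):=h(t^{m_i}u)$, and define $h^{\bar t}$ likewise. Fix $V=L(\Bf)$ and $W=L(\Bg)$, and put $\BV:=\BK\otimes V\otimes W$.

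With the Koszul sign rule, define operators on $\BV$ by $x_i^\pm[k]:=X_{i,1}^\pm[k]+X_{i,2}^\pm[k]$, where
\begin{align*}
X_{i,1}^+[k]&=x_i^+[k]\otimes1,& X_{i,2}^+[k]&=(1\otimes x_i^+)[k^t(\phi_i^V)^t],\\
X_{i,1}^-[k]&=(x_i^-\otimes1)[k\,(\phi_i^W)^{\bar t}],& X_{i,2}^-[k]&=1\otimes x_i^-[k^t].
\end{align*}
An operator-valued function inside a bracket acts on the other tensor factor. Since $t$ is transcendental, these functions are regular on the supports. Put also
\[ \phi_i:=\phi_i^V\otimes(\phi_i^W)^{\bar t},\qquad H_i[k]:=H_i[k]\otimes1+1\otimes H_i[k^t]. \]
Denote by $\xi$ the variables of $V$ and by $\zeta$ those of $W$. Let $B$ be the action on $\BV$ of the symmetric function
\begin{equation}\label{equ: B}
\prod_{(i,\xi)}\Bg_i(t^{-m_i}\xi)^{-1}\prod_{(j,\zeta)}\Bf_j(t^{m_j}\zeta)\prod_{(i,\xi),(j,\zeta)}g_{ji}(t^{m_j}\zeta,\xi)^{-1}.
\end{equation}
Let $(\cdot,\cdot)_0$ be the product of the forms of $V$ and $W$.

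\begin{lem}\label{lem: generic}
These operators make $\BV$ the irreducible module over $\BK$ of highest $\ell$-weight $\Bf\Bg^{\bar t}$. Its contravariant form is $(B\,\cdot,\cdot)_0$.
\end{lem}
\begin{proof}
Relation \eqref{rel: phi} and the relation for the $H_i$ follow from the homogeneity of $g_{ij}$. Consider \eqref{rel: x}. The bracket $[X_{i,1}^+,X_{j,1}^-]$ gives the residues at the poles of $\phi^V$, and $[X_{i,2}^+,X_{j,2}^-]$ gives those at the poles of $(\phi^W)^{\bar t}$. Clearly $[X_{i,1}^+,X_{j,2}^-]=0$. Reordering $X_{i,2}^+X_{j,1}^-$ by \eqref{rel: phi} produces the factor $g_{ij}(t^{m_i}\zeta,\xi)^{-1}g_{ji}(t^{-m_j}\xi,\zeta)^{-1}$, which is $1$ by \eqref{equ: g}. So $[X_{i,2}^+,X_{j,1}^-]=0$, and \eqref{rel: x} holds.

Adding a variable $\xi$ of colour $i$ multiplies \eqref{equ: B} by $(\phi_i^W)^{\bar t}(\xi)^{-1}$. Adding a variable $\zeta$ of colour $i$ multiplies it by $(\phi_i^V)^t(\zeta)$. As in \eqref{equ: T}, we get $BX_{i,l}^-[k]=X_{i,l}^+[k]^*B$ for $l=1,2$, where $*$ is the adjoint for $(\cdot,\cdot)_0$. Thus $(B\,\cdot,\cdot)_0$ is contravariant. It is non-degenerate because $B$ is invertible.

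The operators $X_{i,1}^+$ and $X_{i,2}^+$ depend on jets of $k$ at disjoint sets of points. So a vector killed by all the $x_i^+[k]$ is killed by both. It therefore has the form $\omega\otimes w$, and then $w\in\BK\omega$. The orthogonal complement of the submodule generated by $\omega\otimes\omega$ is a submodule containing no such non-zero vector, so it is zero.
\end{proof}

Let $\Lambda\subset\BV$ be the image of the Verma module over $\BA$. It is the $\BA$-span of the monomials in the $x_i^-[u^n]$ applied to $\omega\otimes\omega$. The expansions of $\Bf\Bg^{\bar t}$ have coefficients in $\BC[t^{\pm1}]$, so the form is $\BA$-valued on $\Lambda$. As the form is non-degenerate and $\Lambda$ spans $\BV$, each graded piece of $\Lambda$ is a free $\BA$-module of full rank. The \emph{fusion product} is
\[ V*W:=\Lambda/(t-1)\Lambda. \]

\begin{prop}\label{prop: fusion}
$V*W$ is a module of highest $\ell$-weight $\Bf\Bg$, and $[V*W]=[V][W]$. If $\BS$ is polynomial and $\BS\Bf\Bg$ is balanced, then $(V*W)^\BS$ is a $U$-module.
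\end{prop}
\begin{proof}
The eigenvalues of the $H_i[h]$ on $V_\sigma\otimes W_\pi$ lie in $\BA$, and reduce modulo $t-1$ to those of the configuration $\sigma+\pi$. Hence $\Lambda=\bigoplus_\gamma\Lambda_\gamma$, where $\Lambda_\gamma$ is a lattice in
\[ \BV_\gamma:=\bigoplus_{\sigma+\pi=\gamma}\BK\otimes V_\sigma\otimes W_\pi. \]
This proves the first sentence.

Let $r$ be one of the homogeneous relations defining $U$, and let $s$ be a second indeterminate. In the Verma module of highest $\ell$-weight $\BS^s\Bf\Bg^{\bar t}$, the matrix coefficients $(F'\omega,rF\omega)$, for monomials $F,F'$ in the $x_i^-[u^n]$, are Laurent polynomials in $s,t$. For $s,t\in\BC^\times$ this $\ell$-weight is balanced up to constant factors. Such factors only rescale the $x_i^+$, so the coefficients vanish identically, by Definition \ref{def: U}. The twist of $\BV$ by $\BS^s$ is irreducible over $\BK(s)$, by Lemma \ref{lem: twist}. So $r$ acts on it by zero. Now set $s=1$, restrict to $\Lambda$, and set $t=1$.
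\end{proof}
Taking $W$ trivial shows that $L(\Bf)^\BS$ is a $U$-module whenever $\BS\Bf$ is balanced.

From now on $W=L(\BQ^{-1})$ with $\BQ$ polynomial. Write $W_\BA:=\BA\otimes W$.

\begin{theorem}\label{thm: sum}
Let $V=L(\Bf)$ and $W=L(\BQ^{-1})$.
\begin{itemize}
\item[(1)] The series
\[ J(V,W):=\sum_{\sigma,\pi}\dim V_\sigma\,\dim W_\pi\,\big(\langle\BQ,\sigma\rangle+\langle\Bf A^{-\sigma},\pi\rangle\big)\,\y^{\sigma+\pi} \]
has non-negative coefficients. The coefficient of $\y^\gamma$ is non-zero if and only if $\gamma$ is a configuration of the radical of $V*W$.
\item[(2)] $V*W$ is irreducible if and only if the inverse of the operator $T_{\Bf^t}$ on $\BK\otimes W$ preserves $W_\BA$.
\end{itemize}
\end{theorem}

We first describe $\Lambda$. Let $V^n$ be the part of $V$ of height $n$, and put $\BV^{\ge n}:=\bigoplus_{l\ge n}\BK\otimes V^l\otimes W$. The \emph{leading term} of a vector of $\BV^{\ge n}$ is its component in $\BK\otimes V^n\otimes W$. Let $\pr:\BV\to\BK\otimes W$ be the projection onto $\omega\otimes W$.

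\begin{lem}\label{lem: lattice}
The leading terms of the vectors of $\Lambda\cap\BV^{\ge n}$ form exactly $V^n\otimes W_\BA$. A vector $\eta\in\BV$ lies in $\Lambda$ if and only if $\pr(E\eta)\in W_\BA$ for all monomials $E$ in the $x_i^+[u^l]$, including $E=1$.
\end{lem}
\begin{proof}
In $W$ we have $x_i^-[\BQ_ik]\omega=0$, since this vector is killed by all the $x_j^+[h]$. Therefore
\[ x_i^-[k\BQ_i^{\bar t}](v\otimes\omega)=x_i^-[k]v\otimes\omega\qquad\text{for } v\in V, \]
and so $V\otimes\omega\subset\Lambda$. On leading terms $x_i^-[k^{\bar t}]$ acts as $1\otimes x_i^-[k]$. Hence every element of $V^n\otimes W_\BA$ is the leading term of a vector of $\Lambda\cap\BV^{\ge n}$. The case $n=0$ of the same remark gives $\pr\,\Lambda=W_\BA$.

Let $\Lambda'$ be the set of $\eta$ satisfying the condition of the lemma. It contains $\Lambda$, because $\Lambda$ is stable under the $x_i^+[u^l]$. Let $\eta\in\Lambda'\cap\BV^{\ge n}$ have leading term $\eta_n$. For $E$ of length $n$ we have $\pr(E\eta)=(E\otimes1)\eta_n$. Since $V$ is irreducible, the maps $E:V^n\to\BC\omega$ span the dual of $V^n$. Thus $\eta_n\in V^n\otimes W_\BA$. Subtract from $\eta$ a vector of $\Lambda$ with the same leading term, and repeat. In each degree the process stops, so $\Lambda'=\Lambda$.
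\end{proof}

\noindent{\bf Proof of Theorem \ref{thm: sum}.}
(1) By Lemma \ref{lem: lattice}, $\Lambda_\gamma$ has a basis which is unitriangular with respect to a basis of $\BV_\gamma$ made of vectors of the complex spaces $V_\sigma\otimes W_\pi$. So its Gram determinant is a non-zero constant times $\det(B|_{\BV_\gamma})$. On $V_\sigma\otimes W_\pi$ the only eigenvalue of $B$ is
\[ \prod_{(i,a)\in\sigma}\BQ_i(t^{-m_i}a)\prod_{(j,b)\in\pi}(\Bf A^{-\sigma})_j(t^{m_j}b). \]
Its order at $t=1$ is $\langle\BQ,\sigma\rangle+\langle\Bf A^{-\sigma},\pi\rangle$. Hence the coefficient of $\y^\gamma$ in $J(V,W)$ is the order of the Gram determinant. This determinant lies in $\BA$, and it is a unit exactly when the form on $(V*W)_\gamma$ is non-degenerate.

(2) Put $T:=T_{\Bf^t}$, and let $\Lambda^\vee\supset\Lambda$ be the graded dual lattice. The module $V*W$ is irreducible if and only if $\Lambda^\vee=\Lambda$. By \eqref{equ: B} and \eqref{equ: T}, for $w\in\BK\otimes W$ and $\eta\in\BV$,
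\begin{gather}
(\omega\otimes T^{-1}w,\eta)=(w,\pr\,\eta),\label{equ: adj}\\
x_i^+[k](\omega\otimes T^{-1}w)=\omega\otimes T^{-1}x_i^+[k^t]w.\label{equ: top}
\end{gather}
Let $w\in W_\BA$. Then $\omega\otimes T^{-1}w\in\Lambda^\vee$ by \eqref{equ: adj}. If $\Lambda^\vee=\Lambda$, applying $\pr$ gives $T^{-1}w\in W_\BA$.

Conversely, suppose that $T^{-1}$ preserves $W_\BA$. By \eqref{equ: top} and Lemma \ref{lem: lattice}, $\omega\otimes T^{-1}w\in\Lambda$ for all $w\in W_\BA$. Then \eqref{equ: adj} gives $\pr\,\Lambda^\vee\subset W_\BA$. Since $\Lambda^\vee$ is stable under the $x_i^+[u^l]$, Lemma \ref{lem: lattice} gives $\Lambda^\vee\subset\Lambda$. \qed

\begin{cor}\label{cor: negative}
Let $\BQ,\BQ',\BS$ be polynomial $\ell$-weights.
\begin{itemize}
\item[(1)] $L(\BQ'^{-1})*L(\BQ^{-1})$ is irreducible. Hence $\nqc(L(\BQ^{-1}))=\prod_\fb\chi_\fb$, where $\fb$ runs over the zeros of $\BQ$ with multiplicity.
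\item[(2)] $\CW(\BS,\BQ)$ is irreducible if and only if no zero of $\BS$ lies in $\supp L_\fb^-$ for any zero $\fb$ of $\BQ$.
\item[(3)] If $\BS/\BQ$ is balanced, then $[\CW(\BS,\BQ)]$ is a product of classes of asymptotic modules and of a one-dimensional module with $\phi_j=\pm1$.
\end{itemize}
\end{cor}
\begin{proof}
For $\Bf=\BQ'^{-1}$ we have $T_{\Bf^t}^{-1}=T_{\BQ'^t}$, which preserves $W_\BA$. This proves (1), since twisting by an $\ell$-weight with components $cu^n$ changes neither irreducibility nor $\nqc$. Part (2) follows from (1) and Lemma \ref{lem: twist}. In (3), $\BS$ and $\BQ$ have equally many zeros of each colour. Pair them in any way, and compare $q$-characters using (1).
\end{proof}

\section{Length-two representations}\label{sec: two}
Fix a point $\fa=(i,a)$. A \emph{splitting} of $A_\fa$ is a pair $(\BP,\BR)$ of polynomial $\ell$-weights such that
\[ A_\fa=\BP/\BR,\qquad \BP_i(a)\neq0,\qquad \BP_i\text{ has at least one zero in }\BC^\times. \]
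Splittings exist, because $g_{ii}(a,a)=\pm1$ and common factors are allowed. Fix one. Note that $\BR_i(a)=-(-1)^{|i|}\BP_i(a)\ne0$. Set
\[ N^+:=L(\BP/\Psi_\fa),\qquad N^-:=L(\Psi_\fa/\BR). \]

The module $N^+$ is two-dimensional. It has a basis $v_0,v_1$, of configurations $0$ and $\fa$, on which $\phi$ acts by $\BP/\Psi_\fa$ and $\BR/\Psi_\fa$. The only non-zero actions of the $x_j^\pm$ are
\[ x_i^-[k]v_0=k(a)v_1,\qquad x_i^+[k]v_1=k(a)\BP_i(a)v_0. \]
Indeed, \eqref{rel: phi} holds because $A_\fa=\BP/\BR$, and \eqref{rel: x} holds on $v_1$ because $\BR_i(a)=-(-1)^{|i|}\BP_i(a)$.

\begin{theorem}\label{thm: negative}
There is a short exact sequence
\[ 0\to L(\BP^{-1})\langle\fa\rangle\to N^-*L_\fa^-\to L(\BR^{-1})\to0. \]
In particular,
\begin{equation}\label{equ: N-}
\nqc(N^-)\,\chi_\fa=\prod_{\fb\text{ zero of }\BR}\chi_\fb+\y_\fa\prod_{\fb\text{ zero of }\BP}\chi_\fb.
\end{equation}
\end{theorem}

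\begin{theorem}\label{thm: positive}
Let $W=L(\BQ^{-1})$ with $\BQ$ polynomial. Then $N^+*W$ is irreducible if and only if $\langle\BP,\pi\rangle\le\pi(\fa)$ for every configuration $\pi$ of $W$.
\end{theorem}

Both proofs use the following integrality property.

\begin{lem}\label{lem: integral}
Let $W=L(\BQ^{-1})$. The operator $(t-1)^{\langle\BQ,\fa\rangle}\,T_{(\BR/\Psi_\fa)^t}$ preserves $W_\BA$. In particular, every configuration $\pi$ of $W$ satisfies
\begin{equation}\label{equ: bound}
\pi(\fa)\le\langle\BQ,\fa\rangle+\langle\BR,\pi\rangle.
\end{equation}
\end{lem}
\begin{proof}
Take $V=N^+$ in Lemma \ref{lem: lattice}. As $\BV^{\ge2}=0$, we get $v_1\otimes W_\BA\subset\Lambda$, so the form is $\BA$-valued on $v_1\otimes W_\BA$. There $B$ acts as $\BQ_i(t^{-m_i}a)\,T_{(\BR/\Psi_\fa)^t}$. This proves the first claim. The second says that the eigenvalue on $W_\pi$ lies in $\BA$.
\end{proof}

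\noindent{\bf Proof of Theorem \ref{thm: negative}.}
For a point $\fp$, define an operator $\partial_\fp$ on $\mathcal E$ by
\[ \partial_\fp(\Bf\,\y^\sigma):=\Bf\,\y^\sigma\Big(\sigma(\fp)+\chi_\fp^{-1}\sum_\pi\dim(L_\fp^-)_\pi\,\langle\Bf A^{-\sigma},\pi\rangle\,\y^\pi\Big). \]
The expression in parentheses is additive in $(\Bf,\sigma)$, so $\partial_\fp$ is a derivation. By definition
\[ \chi_\fp\cdot\partial_\fp\chi_q(L(\Bf))=\Bf\,J(L(\Bf),L_\fp^-). \]
By Theorem \ref{thm: sum} (1), $\partial_\fp$ kills $\chi_q(L(\Bf))$ whenever $L(\Bf)*L_\fp^-$ is irreducible.

Let $\fp\neq\fa$. By Corollary \ref{cor: negative}, $\partial_\fp$ kills the $q$-characters of $L_\fa^-$, $L(\BP^{-1})$ and $L(\BR^{-1})$. By Lemma \ref{lem: integral} with $\BQ=\Psi_\fp$ and Theorem \ref{thm: sum} (2), the module $N^-*L_\fp^-$ is irreducible. So $\partial_\fp$ also kills $\chi_q(N^-)$. Finally $\partial_\fp(A_\fa\y_\fa)=0$. Therefore $\partial_\fp Z=0$ for all $\fp\neq\fa$, where
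\[ Z:=\chi_q(N^-)\chi_q(L_\fa^-)-\chi_q(L(\BR^{-1}))-A_\fa\y_\fa\,\chi_q(L(\BP^{-1})). \]

The series $Z$ is a combination of monomials $\BR^{-1}\y^\gamma$. Suppose $Z\neq0$, and let $\gamma$ have minimal height among those which occur. We have $\partial_\fp(\BR^{-1}\y^\gamma)=\gamma(\fp)\BR^{-1}\y^\gamma$ plus terms of larger height. So $\gamma(\fp)=0$ for all $\fp\neq\fa$, that is, $\gamma=k\fa$ for some $k\in\BN$.

We compute the coefficients of these monomials. The highest $\ell$-weights of $N^-$, $L(\BP^{-1})$ and $L(\BR^{-1})$ have no pole at $\fa$. So $\fa$ is not a configuration of these modules, and hence neither is $k\fa$ for $k\ge1$. In $L_\fa^-$ the configuration $k\fa$ has multiplicity one for $k\le1$, and by \eqref{equ: bound} it does not occur for $k\ge2$. The part of $Z$ in the powers of $\y_\fa$ alone is thus $\BR^{-1}\big((1+\y_\fa)-1-\y_\fa\big)=0$. This contradiction shows that $Z=0$.

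So the highest $\ell$-weight module $N^-*L_\fa^-$ has class $[L(\BR^{-1})]+[L(\BP^{-1})\langle\fa\rangle]$. Its irreducible quotient is $L(\BR^{-1})$, and the theorem follows. \qed

\medskip

For Theorem \ref{thm: positive} we need to know that a pole of order $r$ produces a string of length $r$.

\begin{lem}\label{lem: string}
Let $X$ be a submodule of a module of highest $\ell$-weight $\Bf$. Suppose that $X_\gamma\neq0$ and $X_{\gamma-\fa}=0$, and that $\Be:=\Bf A^{-\gamma}$ has a pole of order $r>0$ at $\fa$. Then $X_{\gamma+r\fa}\neq0$.
\end{lem}
\begin{proof}
Choose a joint eigenvector $v\in X_\gamma$ of the $H_j$ and $\phi_j$. The component of $x_i^+$ at $\fa$ kills $v$. Choose a polynomial $\BS$ which does not vanish at $\fa$, and vanishes to high order at all other points of $\gamma$ and all other poles of $\Be$. Then $v$ is killed by all the $x_j^+[k]$ in $X^\BS$. Moreover $\BS\Be=\BS'\Psi_\fa^{-r}$, where $\BS'$ is polynomial and does not vanish at $\fa$. So $X^\BS$ has the subquotient $L(\BS'\Psi_\fa^{-r})\langle\gamma\rangle$. By Lemma \ref{lem: twist} and Corollary \ref{cor: negative}, the dimension of $L(\BS'\Psi_\fa^{-r})_{r\fa}$ is the coefficient of $\y_\fa^r$ in $\chi_\fa^r$, which is positive.
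\end{proof}

\noindent{\bf Proof of Theorem \ref{thm: positive}.}
Put $\theta(\pi):=\langle\BP,\pi\rangle-\pi(\fa)$. The eigenvalue of $T_{(\BP/\Psi_\fa)^t}^{-1}$ on $W_\pi$ has order $-\theta(\pi)$ at $t=1$. So the condition is necessary, by Theorem \ref{thm: sum} (2).

Conversely, assume that $\theta\le0$ on the configurations of $W$, and that the radical $X$ of $N^+*W$ is non-zero. Choose $\gamma$ with $X_\gamma\ne0$ and $X_{\gamma-\fa}=0$. Since $\nqc(N^+*W)=(1+\y_\fa)\nqc(W)$, the line $\gamma+\BZ\fa$ contains configurations of $W$. Let $\pi$ be the lowest one.

The coefficient of $\y^\pi$ in $J(N^+,W)$ is $\theta(\pi)\dim W_\pi$. By Theorem \ref{thm: sum} (1) and the assumption, $\theta(\pi)=0$ and $X_\pi=0$. Hence $\gamma=\pi+l\fa$ with $l\ge1$. Set
\[ r:=\langle\BQ,\fa\rangle+\langle\BR,\pi\rangle-\langle\BP,\pi\rangle=\langle\BQ,\fa\rangle+\langle\BR,\pi\rangle-\pi(\fa). \]
Neither $\BP$ nor $\BR$ vanishes at $\fa$. So \eqref{equ: bound} shows that $r\ge0$, and that $W_{\pi+k\fa}=0$ for $k>r$. Consequently $(N^+*W)_{\pi+k\fa}=0$ for $k>r+1$.

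On the other hand, by \eqref{equ: skew} the order at $\fa$ of the $\ell$-weight $\BP\Psi_\fa^{-1}\BQ^{-1}A^{-\gamma}$ is
\[ -1-\langle\BQ,\fa\rangle+\langle A_\fa,\gamma\rangle=-1-r. \]
Lemma \ref{lem: string} gives $X_{\pi+(l+r+1)\fa}\neq0$, a contradiction. \qed

\section{Main result: asymptotic TQ relations}\label{sec: main}
Keep the point $\fa=(i,a)$ and the splitting $(\BP,\BR)$. Let $\BQ,\BS$ be polynomial $\ell$-weights such that $\BP/(\Psi_\fa\BQ)$ and $\BS\Psi_\fa/\BR$ are balanced. This condition fixes the number of zeros of $\BQ$ and $\BS$ of each colour, but leaves their positions arbitrary. Define
\[ \CM_\BQ:=N^+*L(\BQ^{-1}),\qquad \CN_\BS:=(N^-)^\BS. \]
By Proposition \ref{prop: fusion} these are $U$-modules, of highest $\ell$-weights $\BP/(\Psi_\fa\BQ)$ and $\BS\Psi_\fa/\BR$. For $d\in\BC^\times$ put
\[ \BQ':=(d^{-1})^{\varpi_i}\,\Psi_{i,ad^2}\,\BQ,\qquad \BS':=d^{\varpi_i}\,\Psi_{i,ad^{-2}}\,\BS. \]

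\begin{theorem}\label{thm: main}
Let $U$ be any quantum loop superalgebra. For all $\fa,\BP,\BR,\BQ,\BS,d$ as above, there are non-split short exact sequences of $U$-modules
\begin{gather}
0\to\CW(\BR,\BQ')\langle\fa\rangle\to E^+\to\CW(\BP,\BQ')\to0,\label{equ: pos}\\
0\to\CW(\BS',\BP)\langle\fa\rangle\to E^-\to\CW(\BS',\BR)\to0,\label{equ: neg}
\end{gather}
in which $E^\pm$ are of highest $\ell$-weight and
\[ [E^+]=[\CM_\BQ]\,[\CW^{(i)}_{d,ad^2}],\qquad [E^-]=[\CN_\BS]\,[\CW^{(i)}_{d,a}]. \]
The classes of the four outer terms are products of classes of asymptotic modules and one-dimensional modules.
\end{theorem}
\begin{proof}
Let $W:=L(\BQ'^{-1})$, and define
\[ E^+:=(N^+*W)^{\Psi_\fa},\qquad E^-:=(N^-*L_\fa^-)^{\BS'}. \]
These modules have the balanced highest $\ell$-weights $\BP/\BQ'$ and $\BS'/\BR$. By Proposition \ref{prop: fusion} they are $U$-modules. Their classes are as stated, by the same proposition and Corollary \ref{cor: negative} (1). The sequence \eqref{equ: neg} is the twist by $\BS'$ of the sequence of Theorem \ref{thm: negative}.

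For \eqref{equ: pos}, apply Lemma \ref{lem: lattice} to $V=N^+$. It gives an exact sequence of free $\BA$-modules
\[ 0\to v_1\otimes W_\BA\to\Lambda\xrightarrow{\ \pr\ }W_\BA\to0. \]
After twisting by $\Psi_\fa$, the operators $X_{j,1}^+$ vanish. The twisted $x_j^+[k]$ acts as $1\otimes x_j^+[k^t\BP_j^t]$ on $v_0\otimes W$, and as $1\otimes x_j^+[k^t\BR_j^t]$ on $v_1\otimes W$. So $v_1\otimes W_\BA$ is a submodule. On it and on the quotient, $x_j^-[k]$ acts as $1\otimes x_j^-[k^t]$. At $t=1$ the quotient becomes $W^\BP$. The submodule becomes $W^\BR\langle\fa\rangle$, once the Koszul signs are removed by the map $w\mapsto(-1)^{|i||w|}w$.

Neither sequence splits, since $E^\pm$ is generated by its one-dimensional piece of degree $0$. The last claim is Corollary \ref{cor: negative} (3).
\end{proof}

\begin{theorem}\label{thm: irr}
In the situation of Theorem \ref{thm: main} the following hold.
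\begin{itemize}
\item[(1)] $\CM_\BQ$ is irreducible if and only if
\begin{equation}\label{equ: criterion}
\langle\BP,\pi\rangle\le\pi(\fa)\quad\text{for all zeros $\fb$ of $\BQ$ and all configurations $\pi$ of $L_\fb^-$.}
\end{equation}
This is also necessary and sufficient for $[E^+]=[L(\BP/\Psi_\fa\BQ)]\,[\CW^{(i)}_{d,ad^2}]$.
\item[(2)] $\CN_\BS$ is irreducible if and only if, for every zero $\fp$ of $\BS$, the variable $\y_\fp$ does not occur in the series $\nqc(N^-)$ given by \eqref{equ: N-}.
\item[(3)] $E^+$ has length two if and only if no zero of $\BP\BR$ lies in $\supp L_\fb^-$ for any zero $\fb$ of $\BQ'$. Likewise, $E^-$ has length two if and only if no zero of $\BS'$ lies in $\supp L_\fb^-$ for any zero $\fb$ of $\BP\BR$.
\end{itemize}
\end{theorem}
\begin{proof}
By Corollary \ref{cor: negative} (1), the configurations of $L(\BQ^{-1})$ are the sums of configurations of the $L_\fb^-$, one for each zero $\fb$, and each summand may be $0$. The function $\langle\BP,\pi\rangle-\pi(\fa)$ is additive in $\pi$. So the first claim of (1) is Theorem \ref{thm: positive}. The second follows because $\chi_q(\CW^{(i)}_{d,ad^2})$ is invertible in $\mathcal E$. Part (2) is Lemma \ref{lem: twist}, and (3) is Corollary \ref{cor: negative} (2).
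\end{proof}

\begin{example}\label{ex: TQ}
Take the functions of Example \ref{ex: g}, and write $j\sim i$ if $j\neq i$ and $q_{ij}\neq1$. If $i$ is even, choose $p$ with $p^2=q_{ii}$ and put $\hat p:=p$. If $i$ is odd and isotropic, choose any $p$ with $p^2\neq1$ and put $\hat p:=p^{-1}$. For arbitrary $c_j\in\BC^\times$, let $b_j:=aq_{ij}^{-1}c_j^2$ and
\[ \BP:=\Psi_{i,ap^{-2}}\prod_{j\sim i}\Psi_{j,aq_{ij}^{-1}},\qquad \BQ:=(p^{-1})^{\varpi_i}\prod_{j\sim i}(c_j^{-1})^{\varpi_j}\Psi_{j,b_j}. \]
With $D:=L(1)\langle\fa\rangle$, which is one-dimensional, \eqref{equ: pos} gives
\[ [\CM_\BQ][\CW^{(i)}_{d,ad^2}]=[\CW^{(i)}_{dp,ad^2}]\prod_{j\sim i}[\CW^{(j)}_{c_j,b_j}]+[D][\CW^{(i)}_{d\hat p^{-1},ad^2}]\prod_{j\sim i}[\CW^{(j)}_{c_jq_{ij}^{-1},b_j}]. \]
At an odd non-isotropic node, with parameters $p^2$ and $p^{-1}$, the same formula holds with $\hat p=p$, if we count $i$ as its own neighbour with parameter $p^{-1}$. Suppose that $p$ and all the parameters of the $g_{jk}$ lie in $q^\BZ$. Then $\supp L^-_{j,b}\subset I\times bq^\BZ$ by Lemma \ref{lem: basic}. So \eqref{equ: criterion} holds when no $c_j^2$ lies in $q^\BZ$.
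\end{example}

\section{The exact range of parameters for $\gl(M|N)$}\label{sec: gl}
Let $M,N\ge1$ and $\kappa:=M+N$, and let $I=\{1,\dots,\kappa-1\}$. Take \eqref{equ: standard g} with $\alpha_i=\epsilon_i-\epsilon_{i+1}$, where the $\epsilon_k$ are orthogonal, with $(\epsilon_k,\epsilon_k)=1$ for $k\le M$ and $(\epsilon_k,\epsilon_k)=-1$ for $k>M$.

With $u=z^{-1}$, and after rescaling the $x_i^+$, the currents of \cite[Remark 1.2]{Z1} satisfy \eqref{rel: phi} and \eqref{rel: x}. An irreducible module over the quantum affine superalgebra in the category $\BGG$ of \cite{Z1} is spanned by monomials in the $x_i^-$ applied to its highest $\ell$-weight vector, and has no other singular vector. So it is one of our $L(\Bf)$. Its normalized $q$-character is $\nqc(L(\Bf))$, with $\y_\fp$ replaced by the monomial $A_\fp^{-1}$ of \cite{Z1}; these monomials are multiplicatively independent. Taking $c$ generic in \cite[Lemma 4.2 (ii)]{Z1} and in Lemma \ref{lem: twist}, we see that the asymptotic modules of \cite{Z1} have normalized $q$-characters $\chi_{j,b}$, as ours do.

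The module $M^{(i)}_{c,a}$ of \cite{Z1} is $L(\BP/\Psi_\fa\BQ)$, with $\BP,\BQ$ as in Example \ref{ex: TQ} and
\[ p=q^{(\epsilon_i,\epsilon_i)},\qquad c_j=c^{-(\alpha_i,\alpha_j)},\qquad b_j=a(qc^2)^{-(\alpha_i,\alpha_j)}. \]
The relation of \cite[Theorem 5.3]{Z1} for this module is the identity of Example \ref{ex: TQ} with $M^{(i)}_{c,a}$ in place of $\CM_\BQ$. It is equivalent to
\begin{equation}\label{equ: Zhang}
\nqc(M^{(i)}_{c,a})=(1+\y_{i,a})\prod_{j\sim i}\chi_{j,b_j}.
\end{equation}

Define $\CZ_i\subset\BZ$ for $i\le M$ by the following table. For $i>M$, let $\CZ_i$ be the set attached to the node $\kappa-i$ of $\gl(N|M)$.
\[
\begin{array}{|c|l|l|}
\hline
\text{node}&\text{ranks}&\CZ_i\\ \hline
i<M& M\ge3&\{n\le i+1\}\\
& M=2,\ N\ge2&\{1-N\le n\le2\}\\
& M=2,\ N=1&\{0,2\}\\ \hline
i=M& M,N\ge2&\{n\le\max(M,N-2)\}\\
& M\ge2,\ N=1&\{n\le M\}\setminus\{1\}\\
& M=1,\ N\ge2&\{n\le N-2\}\\
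& M=N=1&\emptyset\\ \hline
\end{array}
\]

\begin{theorem}\label{thm: range}
The TQ relation \eqref{equ: Zhang} holds if and only if $c^2\notin\{q^{-2n}\ |\ n\in\CZ_i\}$.
\end{theorem}

We need the tableau formula for $\chi_{j,b}$ with $j\le M$. A \emph{tableau} is a function $\tau:\{0,\dots,j-1\}\times\BN\to\{1,\dots,\kappa\}$, with $\tau(r,s)=j-r$ for large $s$, such that:
\begin{itemize}
\item $\tau(r+1,s)\le\tau(r,s)$, with strict inequality if $\tau(r+1,s)\le M$;
\item $\tau(r,s+1)\le\tau(r,s)$, with strict inequality if $\tau(r,s+1)>M$.
\end{itemize}
Write $(k;m)$ for the point $(k,\,bq^{2m+|j-M|-|k-M|})$, and call $m$ its index. Put
\[ \pi_\tau:=\sum_{(r,s)}\ \sum_{k=j-r}^{\tau(r,s)-1}(k;r-s). \]

\begin{lem}\label{lem: tableau}\cite[Theorem 2.4, Corollary 2.10, Lemma 4.2]{Z1}
For $j\le M$ we have $\chi_{j,b}=\sum_\tau\y^{\pi_\tau}$, the sum being over all tableaux.
\end{lem}
This is the limit of the formula for Kirillov--Reshetikhin modules in \cite{Z1}, with rows and columns counted from the south-east corner. All the indices which occur are at most $j-1$.

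\medskip
\noindent{\bf Proof of Theorem \ref{thm: range}.}
By Theorem \ref{thm: irr} (1), we must decide when \eqref{equ: criterion} fails for $\fb=(j,b_j)$, with $j=i\pm1$.

The relabelling $k\mapsto\kappa-k$ identifies the functions $g_{kl}$ for $(M,N,q)$ with those for $(N,M,q^{-1})$. It replaces $c$ by $c^{-1}$, so it preserves the equation $c^2=q^{-2n}$. It respects $\BP$ unless $i=M$, in which case the zero $(M,aq^{-2})$ becomes, in the new notation, $(M,aq^{2})$. We apply it when $i>M$ or $j>M$. Three cases remain. For $c^2=q^{-2n}$ they are as follows, points with a colour outside $I$ being omitted.
\[
\begin{array}{|c|l|c|l|}
\hline
\text{case}&\text{nodes}&\fa&\text{zeros of }\BP\\ \hline
\mathrm{A}&j=i+1\le M&(i;n)&(i;n-1),\ (j;n),\ (i-1;n+1)\\
\mathrm{B}&j=i-1,\ i\le M&(i;n-1)&(i;n-2),\ (j;n),\ (i+1;n-1)\\
\mathrm{C}&j=i-1,\ i=M&(M;n-1)&(M;n),\ (j;n),\ (M+1;n-1)\\ \hline
\end{array}
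\]
If $c^2\notin q^{2\BZ}$, no zero of $\BP$ has the form $(k;m)$, and \eqref{equ: criterion} holds. So let $n\in\BZ$. Call a tableau \emph{bad} if $\langle\BP,\pi_\tau\rangle>\pi_\tau(\fa)$. We specify a tableau by listing the entries which differ from $j-r$.

\smallskip
\emph{Step 1: $n\le0$.} If $j<M$, take $\tau(0,s)=j+1$ for $s\le-n$. Then $\pi_\tau$ contains $(j;n)$ and no point of colour $i$, so $\tau$ is bad. If $j=M$ and $n\ge1-N$, the tableau $\tau(0,s)=M+1-n-s$ for $s\le-n$ is bad for the same reason.

Let $j=M=2$ and $n\le-N$. If column $s$ contributes to $\pi_\tau$, then $\tau(0,s)>2$, which forces $s\le N-1$. So all indices are at least $1-N$, no zero of $\BP$ occurs, and no tableau is bad.

\smallskip
\emph{Step 2: $n\ge2$, cases A and B.} Let $(i;m)$ be the zero of $\BP$ of colour $i$. Then $\fa=(i;m+1)$, and all zeros have index at least $m$. If $m\ge j$, none of them occurs. If $m<j$, take $\tau(r,0)=\min(i+1+m-r,M+1)$ for $r\le m$. Then $\pi_\tau$ contains $(i;m)$ and no index larger than $m$, so $\tau$ is bad. Hence a bad tableau exists exactly for $n\le i+1$ in case A, and exactly for $n\le i$ in case B.

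\smallskip
\emph{Step 3: $n=1$, case A.} If $i+3\le\kappa$, take
\[ \tau(1,1)=i+1,\qquad\tau(1,0)=\tau(0,1)=i+2,\qquad\tau(0,0)=i+3. \]
Then $\pi_\tau$ contains $(i;0)$ and $(j;1)$, and contains $\fa$ once, so $\tau$ is bad. Otherwise $i=M-1$ and $N=1$. If $i\ge2$, take $\tau(2,0)=i$ and $\tau(1,0)=\tau(0,0)=M+1$. Then $\pi_\tau$ contains $(i-1;2)$ and $(j;1)$, and contains $\fa$ once, so $\tau$ is bad.

If $i=1$, then $(M,N)=(2,1)$, and only the column $s=0$ contributes. The zero $(1;0)$ does not occur. The zero $(2;1)$ can only come from the cell $(1,0)$, together with $\fa$. So no tableau is bad.

\smallskip
\emph{Step 4: $n=1$, case B with $i=M$.} Here $\fa=(M;0)$. If $N\ge2$, take $\tau(0,0)=M+2$ and $\tau(0,1)=M+1$. Then $\pi_\tau$ contains $(M;-1)$ and $(M+1;0)$, and contains $\fa$ once, so $\tau$ is bad.

If $N=1$, the entry $M+1$ appears only in the column $s=0$. So $(M;-1)$ does not occur. A cell contributing $(M-1;1)$ has $r=s+1$ and $\tau(r,s)\ge M$. Then $\tau(r-1,s)=M+1$, so the cell is $(1,0)$, and the cell $(0,0)$ contributes $\fa$. Hence no tableau is bad.

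\smallskip
\emph{Step 5: $n\ge1$, case C.} If $n\le M-2$, take $\tau(r,0)=M+1$ for $r\le n$. Then $\pi_\tau$ contains $(M;n)$ and $(j;n)$, and contains $\fa$ once, so $\tau$ is bad. If $n\ge M-1$, the only zero which can occur is $(M+1;n-1)$. Every cell contributing it also contributes $\fa$, so no tableau is bad. With Step 1, case C has a bad tableau exactly for $n\le M-2$.

\smallskip
We now collect the results. For $i<M$, case A applies, and so does case B if $i>1$. If $M\ge3$, then $i$ has a neighbour $j<M$, so Step 1 covers all $n\le0$. Steps 1--3 then give the first three rows of the table. For $i=M$, the neighbour $M-1$, when it exists, falls under case B and is treated by Steps 1, 2 and 4. The neighbour $M+1$, when it exists, falls under case C for $\gl(N|M)$ and contributes $\{n\le N-2\}$. This gives the last four rows. The case $i>M$ follows by relabelling. \qed

\end{document}
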